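\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\HFK}{\widehat{HFK}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On sutured Floer homology and cosmetic twists of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the $\SpinC$ grading on the sutured Floer homology of a Seifert surface complement to obstruct cosmetic generalized crossing changes. If the top group of the knot Floer homology of $K$ lies in Maslov gradings of one parity, as it does for every Floer thin knot, we show that $K$ has no cosmetic generalized crossing change of order at least two. We also exclude order one for these knots, unless a sutured torsion polynomial has a factor of a special kind. An important step is to show that the crossing circle is trivial in finite $p$-group quotients of the fundamental group of the surface complement.
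\end{abstract}
\maketitle

\section{Introduction}

One of the simplest ways to alter a knot $K\subset S^3$ is to put $n$ full twists into two oppositely oriented strands. This is called a \emph{generalized crossing change}, or \emph{twist}, of order $|n|$. A twist of order one is an ordinary crossing change. If the circle around the two strands bounds a disk in the complement of $K$, the twist is \emph{nugatory} and leaves the knot type unchanged. A twist which preserves the knot type without being nugatory is \emph{cosmetic}.

Do cosmetic twists exist? Lin's cosmetic crossing conjecture \cite[Problem 1.58]{Kirby} says that there are none of order one, and the generalized conjecture says that there are none of any order.

Much of the progress has come from two sources. The first is the study of minimal genus Seifert surfaces. It underlies the proofs of Lin's conjecture for the unknot \cite{ST}, for fibered knots \cite{Kalf}, and for genus one knots with non-trivial Alexander polynomial \cite{BFKP,Ito}. The second is Dehn surgery in the branched double cover \cite{Torisu,LM,Bon}. In this way Lee \cite{Lee} recently proved both conjectures for every knot whose branched double cover is an L-space. The generalized conjecture is also known for fibered knots \cite{Kalf}.

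In this article we approach the problem through sutured Floer homology. Let $g$ be the genus of $K$, let $a_g$ be the coefficient of $t^g$ in the symmetrized Alexander polynomial, and put
$$e(K)=\dim_{\F}\HFK(K,g)-|a_g|,\qquad \F=\Z/2\Z.$$
Then $e(K)\geq 0$, with equality exactly when $\HFK(K,g)$ is supported in Maslov gradings of one parity.

\begin{thm}\label{thm:bound}
Suppose that $a_g\neq 0$. If $K$ admits a cosmetic twist of order $n$, then $n\le e(K)+1$.
\end{thm}

Since $\HFK(K,g)$ is never zero, the condition $a_g\ne0$ is automatic when $e(K)=0$. For such knots we can say more. We write $\tau(R)\in\Z[H_1(S^3\setminus R)]$ for the torsion of the sutured manifold complementary to a Seifert surface $R$. It can be computed by Fox calculus \cite{FJR}.

\begin{thm}\label{thm:thin}
Suppose that $\HFK(K,g)$ is supported in Maslov gradings of one parity.
\begin{enumerate}
\item $K$ admits no cosmetic twist of order at least two.
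\item If $K$ admits a cosmetic twist of order one, then it has a minimal genus Seifert surface $R$ for which $\tau(R)$ has a non-unit factor $f$ with $f(1)=\pm1$.
\end{enumerate}
\end{thm}

Here $f(1)$ is the sum of the coefficients of $f$. The hypothesis holds for all Floer thin knots and all fibered knots. It is also preserved by Murasugi sums of minimal genus surfaces, since both $|a_g|$ and the rank of the top group are multiplicative \cite{Ni06}. So it holds for many knots which are not fibered and whose branched double covers are not L-spaces, the connected sum of $5_2$ and $T_{3,7}$ being a simple example. Part (1) settles the generalized conjecture for this class in every order except one. In order one we fall short of a complete answer, since the case described in part (2) remains open.

The proof has two components. The first, in Section \ref{sec:covers}, shows that the twisting circle dies in every finite $p$-group quotient of $\pi_1(S^3\setminus R)$ when $p\nmid a_g$. It builds on Lee's idea of summing a correction term inequality over a set of $\SpinC$ structures which restricts bijectively to both ends of a cobordism \cite{Lee}. We apply this to the invariant $\SpinC$ structures on a tower of covers.

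The second component, in Section \ref{sec:floer}, is a surgery exact triangle taken one $\SpinC$ structure at a time. The first component forces the third term of the triangle to be non-zero, and yet to have Euler characteristic zero in each grading. This makes it too large to fit between the other two terms.

\section{Preliminaries}\label{sec:prelim}

We fix notation and collect the results that we quote. For the basic notions of sutured manifold theory and sutured Floer homology, see \cite{J06,J08}. Floer groups have coefficients in $\F$ unless stated otherwise.

\subsection{Twists and Seifert surfaces}

\begin{defn}
A \emph{crossing disk} for $K$ is an embedded disk $D$ meeting $K$ transversely in two points of opposite sign. Let $C=\partial D$, and let $K_k$ be the knot obtained from $K$ by $-1/k$ surgery on $C$. For $k\ne0$, this twist is \emph{cosmetic} if $K_k$ is isotopic to $K$ or to its reverse, and $C$ bounds no disk in $S^3\setminus K$.
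\end{defn}

From now on we assume that $a_g\neq0$ and that the twist from $K$ to $K_n$ is cosmetic. Exchanging the two knots if necessary, we take $n>0$.

The exterior of $K\cup C$ is irreducible, since otherwise the unknot $C$ would be split from $K$. Let $R$ have least genus among the Seifert surfaces for $K$ which miss $C$. By a theorem of Gabai \cite[Corollary 2.4]{Gabai}, in the form given in \cite[Theorem 2.1]{KL}, the genus of $R$ is $\max\{g(K),g(K_n)\}=g$. Thus $R$ and its image $R_n$ under the twist are minimal genus Seifert surfaces for $K$ and $K_n$. After shrinking $D$, the intersection $D\cap R$ is a single arc $\alpha$. This arc does not cut a disk from $R$, because the twist is not nugatory. In particular $g\geq1$.

Let $S^3(R)=(M,\gamma)$, where $M=S^3\setminus\mathrm{Int}(R\times I)$ and $\gamma=\partial R\times I$, and let $R_\pm\subset\partial M$ be the two copies of $R$. This sutured manifold is taut. We have $H:=H_1(M)\cong\Z^{2g}$ and $H_2(M)=0$. The maps $H_1(R_\pm)\to H$ are given by a Seifert matrix and its transpose, so they have determinant $\pm a_g$.

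The knot $C\subset M$ is parallel to the curve $\partial(\alpha\times I)\subset\partial M$, and its zero framing is the one induced by $\partial M$. We write $M_r$ for $r$ surgery on $C$. Then $S^3(R_n)=(M_{-1/n},\gamma)$.

\subsection{Sutured Floer homology}

The group $SFH(N,\gamma)$ of a balanced sutured manifold splits over relative $\SpinC$ structures, which form an affine space over $H_1(N)$. We need the following facts.

\begin{enumerate}
\item[(S1)] $SFH(S^3(R))\cong\HFK(K,g)$ \cite[Theorem 1.5]{J08}.

\item[(S2)] The $\SpinC$ graded Euler characteristic of $SFH(N,\gamma)$ is, up to a unit, the torsion $\tau(N,\gamma)\in\Z[H_1(N)]$ \cite{FJR}. If $N$ is built from $R_-\times I$ with equally many $1$- and $2$-handles, the torsion is the determinant of the boundary map $C_2\to C_1$ of $(N,R_-)$ with coefficients in $\Z[H_1(N)]$. Hence it vanishes at a character $\chi$ whenever $H_*(N,R_-;\CC_\chi)\neq0$.

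\item[(S3)] If $(N,\gamma)$ is taut, its Floer homology with twisted coefficients in $\F[H_2(N)]$ contains a free summand of rank one. This is \cite[Theorem 1.4]{J08}, with the decomposition theorem replaced by its twisted version \cite{GH,Ni14}.

\item[(S4)] Suppose that $C$ is null-homologous in $M$, so that $\F[H_2(M_0)]=\F[u^{\pm1}]$. A $\SpinC$ structure $\s$ on $(M,\gamma)$ determines one on $(M_{-1/n},\gamma)$. It also determines an orbit $[\s]$ of $\SpinC$ structures on $(M_0,\gamma)$ under the meridian of $C$. The groups
$$SFH(M,\gamma,\s),\quad SFH(M_{-1/n},\gamma,\s),\quad SFH\big(M_0,\gamma,[\s];\F[u]/(u^n-1)\big)$$
form an exact triangle. This is the fractional surgery triangle of \cite[Theorem 9.14]{OS}, whose proof applies unchanged to sutured diagrams.

\item[(S5)] Every non-zero $z\in H^1(M)$ is dual to a groomed surface $F$, without closed components, which gives a taut decomposition $(M,\gamma)\rightsquigarrow(M',\gamma')$ such that $SFH(M',\gamma')$ is the part of $SFH(M,\gamma)$ on which $z$ is minimal \cite[Section 4]{J10}. Since $\gamma$ is connected, groomed means that $F$ meets each of $R_\pm$ in parallel, coherently oriented, non-separating closed curves. If $\dim SFH(M',\gamma')=1$, then $(M',\gamma')$ is a product \cite[Theorem 9.7]{J08}.
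\end{enumerate}

When $e(K)=0$, the next lemma is due to Friedl, Juh\'asz and Rasmussen \cite{FJR}.

\begin{lem}\label{lem:mult}
For every $\s$, both $SFH(M,\gamma,\s)$ and $SFH(M_{-1/n},\gamma,\s)$ have dimension at most $e(K)+1$.
\end{lem}

\begin{proof}
The group $Q=H_1(M,R_-)$ has order $|a_g|$. For a non-trivial character $\chi$ of $Q$ we have $H_0(R_-;\CC_\chi)=\CC$ and $H_0(M;\CC_\chi)=0$. So $H_1(M,R_-;\CC_\chi)\ne0$, and $\tau(R)$ vanishes at $\chi$. At the trivial character its value is $\pm|Q|$. Thus the image of $\tau(R)$ in $\Z[Q]$ is $\pm\sum_{x\in Q}x$.

It follows that at least $|a_g|$ different $\SpinC$ structures support Floer homology. By (S1) the total dimension is $|a_g|+e(K)$, which gives the first bound. The same argument applies to $R_n$.
\end{proof}

\subsection{Correction terms}

Behrens and Golla assign a rational number $\underline d(Y,\s)$ to each closed oriented three-manifold with a torsion $\SpinC$ structure. The following is a special case of \cite[Theorem 4.1]{BG}.

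\begin{thm}\label{thm:BG}
Let $W$ be a negative semi-definite cobordism from $Y$ to $Y'$. Suppose that $b_1(Y)=b_1(Y')$ and that $H_1(Y;\Q)\to H_1(W;\Q)$ is injective. If $\ft\in\SpinC(W)$ is torsion on both ends, then
$$c_1(\ft)^2+b_2^-(W)\le 4\,\underline d(Y',\ft|_{Y'})-4\,\underline d(Y,\ft|_Y).$$
\end{thm}

\section{Lifting the crossing circle to finite covers}\label{sec:covers}

The goal of this section is the following statement.

\begin{prop}\label{prop:dies}
If $p$ is a prime not dividing $a_g$, then every homomorphism from $\pi_1(M)$ to a finite $p$-group sends $C$ to the identity.
\end{prop}

We first prove an analogous statement for cyclic branched covers of $K$, under an assumption on linking numbers. We then remove the assumption, and finally pass to $M$.

\subsection{A definite cobordism}

Let $W_1$ be obtained from $S^3\times I$ by attaching $2$-handles along $n$ parallel, mutually unlinked copies of $C$, each with framing $-1$. Together with the annulus $K\times I$, it is a cobordism from $(S^3,K)$ to $(S^3,K_n)$. Fix a diffeomorphism $\varphi\colon(S^3,K_n)\to(S^3,K)$ preserving the orientation of $S^3$.

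\begin{lem}\label{lem:definite}
Let $\widetilde W\colon\widetilde Y\to\widetilde Y'$ be a $d$-fold cover of $W_1$ branched along $K\times I$, and suppose that $\varphi$ lifts to a diffeomorphism $\widetilde Y'\to\widetilde Y$. Then the attaching circles of the $r=dn$ handles of $\widetilde W$ are torsion in $H_1(\widetilde Y)$. The handles determine a basis $h_1,\dots,h_r$ of $H_2(\widetilde W;\Q)/H_2(\widetilde Y;\Q)$, and the intersection form on this space is negative definite.
\end{lem}

\begin{proof}
Gluing the ends by $\varphi$ and its lift gives a branched cover $\widetilde X\to X$ of closed oriented four-manifolds. Since $\mathrm{lk}(K,C)=0$, the Seifert framing gives a nowhere zero normal vector field along the branch surface, and this field lifts to $\widetilde X$. In the signature formula for branched covers \cite{Viro}, the correction terms are multiples of normal Euler numbers. They therefore vanish, and $\sigma(\widetilde X)=d\,\sigma(X)$. (If $\varphi$ reverses the knot, one may glue two copies of each cobordism, so that the branch surface is a torus.)

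By Novikov additivity, $\sigma(\widetilde W)=d\,\sigma(W_1)=-r$. The intersection form factors through the kernel of the map $\Q^r=H_2(\widetilde W,\widetilde Y;\Q)\to H_1(\widetilde Y;\Q)$. So this kernel is all of $\Q^r$, and the form on it is negative definite.
\end{proof}

Let $W_q\colon Y_q\to Y_q'$ be the $q$-fold cyclic branched cover of $W_1$. The lemma applies to it. We call $q$ \emph{standard} if the intersection form of $W_q$ is $-I$ in the basis given by the handles.

\subsection{Invariant $\SpinC$ structures}

\begin{lem}\label{lem:tower}
Let $m$ be standard, let $p$ be any prime, and let $q=mp^a$ with $a\ge0$. Then every lift of $C$ to $Y_q$ is trivial in every finite $p$-group quotient of $\pi_1(Y_q)$.
\end{lem}

\begin{proof}
Let $\Pi=\pi_1(Y_q)$. Let $\Gamma$ be the group of all lifts, to the universal cover of $Y_q$, of the deck transformations of $Y_q\to Y_m$. Thus $\Gamma/\Pi\cong\Z/p^a\Z$. Define
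$$\Pi_0=\Pi,\qquad \Pi_{j+1}=[\Gamma,\Pi_j]\,\Pi_j^{\,p}.$$
Each $\Gamma/\Pi_j$ is a finite $p$-group. A normal subgroup of $p$-power index in $\Pi$ has normal core of $p$-power index in $\Gamma$, so it contains some $\Pi_j$. It is therefore enough to show that if the lifts of $C$ lie in $\Pi_j$, then they lie in $\Pi_{j+1}$. Put $G=\Gamma/\Pi_j$.

\medskip\noindent\emph{The cover.}
Make the same definitions for $W_q$ and for $Y_q'$, obtaining finite groups $G_W$ and $G'$. Since $W_q$ has only $2$-handles, the inclusions induce surjections $G\to G_W\leftarrow G'$. The first is an isomorphism because the attaching circles lie in $\Pi_j$. The second is then an isomorphism as well, because $\varphi$ shows that $|G'|=|G|$.

We obtain a cover $\widetilde W\colon\widetilde Y\to\widetilde Y'$ of $W_q$ with connected ends and with $\pi_1(\widetilde Y)=\Pi_j$. The group $G$ acts on $\widetilde W$ with quotient $W_m$, freely permuting the $r$ oriented handles. Moreover, $\varphi$ lifts to a diffeomorphism $\widetilde Y'\to\widetilde Y$ which normalizes the action of $G$.

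By Lemma \ref{lem:definite}, the matrix $B=(-h_i\cdot h_l)$ is positive definite. It commutes with $G$. The sum of the $h_i$ over an orbit is the transfer of a handle class of $W_m$. As $m$ is standard, it follows that
\begin{equation}\label{eq:inv}
Bk=k\quad\text{for every $G$-invariant vector }k\in\Q^r.
\end{equation}

\medskip\noindent\emph{A set of $\SpinC$ structures.}
The radical of the intersection form on $H_2(\widetilde W;\Q)$ is $H_2(\widetilde Y;\Q)$. It also equals $H_2(\widetilde Y';\Q)$, which injects into it and has the same dimension. So a $\SpinC$ structure $\ft$ on $\widetilde W$ is torsion on one end if and only if it is torsion on the other. For such $\ft$, define $k(\ft)\in\Q^r$ by $k_i=\langle c_1(\ft),h_i\rangle$. Then $c_1(\ft)^2=-k^TB^{-1}k$.

Let $\mathcal S$ be the set of those $\ft$ which are torsion on the ends, are $G$-invariant up to isomorphism, and satisfy $k(\ft)\in(-1,1]^r$. We claim that $\mathcal S$ restricts bijectively onto the set of $G$-invariant torsion $\SpinC$ structures on either end.

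The extensions of a torsion structure on $\widetilde Y$ form an orbit of $H^2(\widetilde W,\widetilde Y)=\Z^r$, which acts by $k\mapsto k+2v$. Exactly one extension has $k\in(-1,1]^r$. If the structure on $\widetilde Y$ is invariant, then so is this extension, by uniqueness. At the other end the action is $k\mapsto k+2Bv$, so exactly one extension has $B^{-1}k\in(-1,1]^r$. Again it is invariant if the structure on $\widetilde Y'$ is, and then $B^{-1}k=k$ by \eqref{eq:inv}. This proves the claim.

For $\ft\in\mathcal S$, Theorem \ref{thm:BG} and \eqref{eq:inv} give
$$0\le r-\sum_i k_i^2\le 4\,\underline d(\widetilde Y',\ft|_{\widetilde Y'})-4\,\underline d(\widetilde Y,\ft|_{\widetilde Y}).$$
The lift of $\varphi$ matches the invariant torsion structures on the two ends, so the right-hand side sums to zero over $\mathcal S$. Hence
\begin{equation}\label{eq:ones}
k(\ft)=(1,\dots,1)\quad\text{for all }\ft\in\mathcal S.
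\end{equation}

\medskip\noindent\emph{The inductive step.}
There is at least one invariant torsion structure $\s_0$ on $\widetilde Y$. Indeed, $Y_q$ bounds the cyclic cover of $B^4$ branched along a pushed-in Seifert surface. This four-manifold is simply connected and has even intersection form. Its unique spin structure is invariant under deck transformations, and we restrict it to $Y_q$ and pull it back to $\widetilde Y$.

Now $\Pi_j/\Pi_{j+1}$ is the group of $G$-coinvariants of $H_1(\widetilde Y;\Z/p\Z)$. Suppose that some lift of $C$ is not in $\Pi_{j+1}$. Then there is a $G$-invariant homomorphism $\psi\colon H_1(\widetilde Y)\to\frac1p\Z/\Z$ which is non-zero on the attaching circle $\widetilde C_i$ of some handle. Twisting $\s_0$ by the flat line bundle with holonomy $\psi$ gives another invariant torsion structure $\s_1$.

Let $\ft_0,\ft_1\in\mathcal S$ be the extensions of $\s_0,\s_1$. The class $\ft_1-\ft_0\in H^2(\widetilde W)$ restricts to the Bockstein of $\psi$. Therefore
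$$\tfrac12\big(k_i(\ft_1)-k_i(\ft_0)\big)=\langle \ft_1-\ft_0,h_i\rangle\equiv\pm\psi(\widetilde C_i)\not\equiv0\pmod{\Z}.$$
This contradicts \eqref{eq:ones}.
\end{proof}

\subsection{Linking numbers in cyclic covers}

\begin{lem}\label{lem:standard}
Every positive integer is standard.
\end{lem}

\begin{proof}
We use a surgery description, as in \cite[Chapters 6--7]{Rolfsen}. Present $K$ as the image of an unknot $O$ under $\pm1$ surgeries on a link $J$, each component of which has linking number zero with $O$. Regard $C$ as a framed knot in the complement of $O\cup J$. In the infinite cyclic cover of $S^3\setminus O$, the link $J\cup C$ has a Hermitian linking matrix
$$\begin{pmatrix}A(t)&v(t)\\ v(t)^*&b(t)\end{pmatrix}$$
over $\Z[t^{\pm1}]$. The matrix $A$ presents the Alexander module $\mathcal A$ of $K$, and $v$ represents the class $c\in\mathcal A$ of a lift of $C$.

Put $\lambda=b-v^*A^{-1}v\in\Q(t)$. Then $\lambda(1)=0$, since $C$ has framing zero in $S^3$. Adding $n$ parallel $-1$-framed copies of $C$ to $J$ gives a description of $K_n$. Its matrix is congruent over $\Q[t^{\pm1}]$ to
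$$\begin{pmatrix}A&v\\ v^*&b-1/n\end{pmatrix}\oplus(-I_{n-1}),$$
after a real change of basis in the second summand. Taking determinants and normalizing at $t=1$ gives $\Delta_{K_n}=(1-n\lambda)\Delta_K$. Hence $\lambda=0$.

The linking matrix of the lifts of $J\cup C$ to the $q$-fold cover splits over $\CC$ into the values of the first matrix above at the $q$-th roots of unity $\omega$. If $w=A^{-1}v$ has no pole at $\omega$, then $A(\omega)w(\omega)=v(\omega)$ and $b(\omega)=v(\omega)^*w(\omega)$. If this holds at every $q$-th root of unity, then all rational linking and self-linking numbers of the framed lifts of $C$ in $Y_q$ vanish, and $q$ is standard. So it suffices to show that, for each root of unity $\omega$, the class $c$ is annihilated by a polynomial which does not vanish at $\omega$.

We use induction on the order $N$ of $\omega$. For $N=1$, take $\Delta_K$. For $N>1$, write $N=mp$ with $p$ prime. By induction $m$ is standard. Since $H_1(Y_q)=\mathcal A/(t^q-1)\mathcal A$, Lemma \ref{lem:tower} gives
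$$c\in\big(p^j,\ t^{mp^a}-1\big)\mathcal A\qquad\text{for all }j,a\ge0.$$
Let $\mathfrak m\subset\Z[t^{\pm1}]$ be a maximal ideal containing $p$ and the cyclotomic polynomial $\Phi_N$. Then $t^m-1\in\mathfrak m$, and so $t^{mp^a}-1\in\mathfrak m^{a+1}$. Thus $c\in\bigcap_j\mathfrak m^j\mathcal A$. By Krull's intersection theorem, $c$ is annihilated by an element of $1+\mathfrak m$. Such an element is not divisible by $\Phi_N$.
\end{proof}

\subsection{Passing to the surface complement}

\begin{proof}[Proof of Proposition \ref{prop:dies}]
Let $P$ be the quotient of $\pi_1(M)$ by a term of its lower central $p$-series, and let $P_R$ be the corresponding quotient of $\pi_1(R)$. It suffices to show that $C$ is trivial in $P$.

Join base points of $R_\pm$ by an arc across $\gamma$. The inclusions $R_\pm\to M$ induce isomorphisms on $H_1(\,\cdot\,;\Z/p\Z)$, and $H_2(M;\Z/p\Z)=0$. By Stallings' theorem \cite[Theorem 3.4]{Stallings}, they induce isomorphisms $i_\pm\colon P_R\to P$. Let $q$ be the order of the automorphism $\theta=i_+i_-^{-1}$ of the finite group $P$.

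The group $\pi_1(Y_q)$ is generated by $q$ copies of $\pi_1(M)$, indexed by $l\in\Z/q\Z$. The relations identify $\pi_1(R_+)$ in copy $l$ with $\pi_1(R_-)$ in copy $l+1$. Map copy $l$ to $P$ by the projection followed by $\theta^l$. Since $\theta^li_+=\theta^{l+1}i_-$, this defines a homomorphism $\pi_1(Y_q)\to P$. By Lemmas \ref{lem:tower} and \ref{lem:standard}, it kills the lift of $C$ in copy $0$.
\end{proof}

From now on, fix a prime $p\nmid a_g$. Let $M(j)\to M$ be the cover with deck group $H/p^jH$.

\begin{cor}\label{cor:null}
Every lift of $C$ to $M(j)$ is trivial in every finite $p$-group quotient of $\pi_1(M(j))$, and so is rationally null-homologous. In particular, $C$ is null-homologous in $M$, and $\alpha$ separates $R$.
\end{cor}

\begin{proof}
A normal subgroup of $p$-power index in $\pi_1(M(j))$ has normal core of $p$-power index in $\pi_1(M)$, so the proposition applies. For the last statement, recall that $H$ is torsion-free, and that $\mathrm{lk}(x,C)=\pm\, x\cdot\alpha$ for $x\in H_1(R)$.
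\end{proof}

\section{Using $SFH$ to obstruct cosmetic twists}\label{sec:floer}

Since $C$ is null-homologous in $M$, the triangle (S4) is available. Lemma \ref{lem:mult} bounds two of its terms from above, and we now bound the third from below.

\subsection{The zero surgery is taut}

Let $\Sigma\subset M$ be a Seifert surface for $C$, and let $\widehat\Sigma\subset M_0$ be the closed surface obtained by capping it off. Then $H_2(M_0,\gamma)$ has basis $[R_+],[\widehat\Sigma]$. Killing the meridian of $C$ gives a surjection $H_1(M_0)\to H$. Through it we regard $H^1(M)$ as a subgroup of $H^1(M_0,\gamma)$.

\begin{lem}\label{lem:taut}
The sutured manifold $(M_0,\gamma)$ is taut.
\end{lem}

\begin{proof}
Let $R_a$ and $R_b$ be the pieces of $R$ cut along $\alpha$. Because $C$ is parallel to $\partial(\alpha\times I)$, the manifold $M_0$ is obtained from the exterior of $R_a\sqcup R_b$ by attaching a $1$-handle. So if $M_0$ is reducible, then a sphere in $S^3$ separates $R_a$ from $R_b$. In that case $K$ is a band sum of a split link, and $K_n$ is obtained by adding $n$ full twists to the band. Wang \cite{Wang} proved that two such knots have different Khovanov homology unless the band is trivial, meaning that some splitting sphere meets it in a single arc. But for a trivial band, $C$ bounds a disk in the complement of $K$. Hence $M_0$ is irreducible.

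Next we claim that $\langle x\cup y,[\widehat\Sigma]\rangle=0$ for all $x,y\in H^1(M)$. Since $H^2(M)=0$, the map $(x,y)\colon\pi_1(M)\to\Z^2$ lifts to the integral Heisenberg group. The lift sends $C=\partial\Sigma$ to $\pm\langle x\cup y,[\widehat\Sigma]\rangle$ times the central generator. The Heisenberg group is residually $p$, so the claim follows from Proposition \ref{prop:dies}.

On the other hand, the pairing $\langle x\cup y,[R_+]\rangle$ on $H^1(M)$ has rank $2g$, because $a_g\neq0$. Any surface representing $[R_+]\in H_2(M_0,\gamma)$ has a component in a class $i[R_+]+l[\widehat\Sigma]$ with $i\ne0$. This component has non-empty boundary, and its cup product pairing has rank at least $2g$. So its genus is at least $g$. It follows that $R_+$ and $R_-$ are norm minimizing and incompressible.
\end{proof}

\subsection{Its Euler characteristic vanishes}

\begin{lem}\label{lem:euler}
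For every $\s$, the group $SFH(M_0,\gamma,[\s])$ has Euler characteristic zero.
\end{lem}

\begin{proof}
By (S2), we must show that the image of $\tau(M_0,\gamma)$ in $\Z[H]$ is zero. The characters of $H$ of $p$-power order are Zariski dense, so it is enough to treat a character $\chi$ of $H/p^jH$.

Let $M_0(j)$ be the corresponding cover of $M_0$. It is obtained from $M(j)$ by surgery on the lifts of $C$, all of which lie in a collar of the boundary. Push the framing curve of one lift inwards, out of the collar. By Corollary \ref{cor:null}, a non-zero multiple of this curve bounds a chain outside the collar. Capping off with meridian disks of the surgery torus gives a $2$-cycle in $M_0(j)$. This cycle has non-zero intersection number with the core of that surgery torus, and it misses the other cores.

Its translates therefore span a copy of the regular representation in $H_2(M_0(j);\CC)$. Thus $H_2(M_0;\CC_\chi)\neq0$. This group injects into $H_2(M_0,R_-;\CC_\chi)$, so the torsion vanishes at $\chi$.
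\end{proof}

\subsection{Bounding the order}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\rho(\s)$ be the rank over $\F[u^{\pm1}]$ of $SFH(M_0,\gamma,[\s];\F[u^{\pm1}])$. By Lemma \ref{lem:taut} and (S3), there is an $\s$ with $\rho(\s)>0$. The twisted and untwisted complexes have the same generators, so $\rho(\s)$ is even by Lemma \ref{lem:euler}. Hence $\rho(\s)\ge2$.

The universal coefficient theorem over the principal ideal domain $\F[u^{\pm1}]$ gives
$$\dim SFH\big(M_0,\gamma,[\s];\F[u]/(u^n-1)\big)\ge n\rho(\s)\ge 2n.$$
By (S4) and Lemma \ref{lem:mult},
$$2n\le\dim SFH(M,\gamma,\s)+\dim SFH(M_{-1/n},\gamma,\s)\le 2\big(e(K)+1\big).\qedhere$$
\end{proof}

Taking $e(K)=0$ proves part (1) of Theorem \ref{thm:thin}.

\subsection{Ordinary crossing changes}

For part (2) we use a vertex of the support of $SFH(M,\gamma)$. Write $\pi=\pi_1(M)$.

\begin{lem}\label{lem:free}
If $e(K)=0$, then $[\pi,\pi]$ is a free group.
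\end{lem}

\begin{proof}
Choose a primitive $z\in H^1(M)$ whose minimum on the support of $SFH(M,\gamma)$ is attained at a single $\SpinC$ structure. By Lemma \ref{lem:mult} and (S5), decomposing along a groomed surface $F$ dual to $z$ gives a product $(M',\gamma')$. Let $F_\pm\subset R_\pm(\gamma')$ be the two copies of $F$.

Since $F$ is groomed, every piece of $R_+$ cut along $\partial F$ is adjacent to both sides of $F$. So every component of $R_+(\gamma')\setminus F_+$ meets the sutures. It follows that $M'$ is obtained, up to homotopy, by attaching a graph to $F_+$. The same is true for $F_-$.

The infinite cyclic cover associated with $z$ is built from $F$ by successively attaching copies of $M'$ along $F_+$ or $F_-$. As $F$ has no closed components, this cover is homotopy equivalent to a graph. Thus $\ker z$ is free, and so is its subgroup $[\pi,\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}(2)]
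Suppose that $\tau(R)$ has no non-unit factor $f$ with $f(1)=\pm1$. We will find a finite $p$-group in which a lift of $C$ survives, contradicting Corollary \ref{cor:null}.

Let $\mathcal B=H_1(M,\mathrm{pt};\Z[H])$. Up to homotopy, $M$ is obtained from $R_-$ by attaching $l$ one-cells and $l$ two-cells, for some $l$. So $\mathcal B$ has a presentation with $l+2g$ generators and $l$ relations, and $\tau(R)\neq0$ is one of the maximal minors. Let $f$ be the greatest common divisor of these minors. Since $H\cong\Z^{2g}$, we have $f(1)=\pm1$, and so $f$ is a unit.

It follows that $\mathcal B$ is free at every prime of height one. It also has projective dimension at most one, so its associated primes have height at most one. Hence $\mathcal B$ is torsion-free, and it embeds in a free module $\Z[H]^k$.

By Dehn's lemma $C$ is non-trivial in $\pi$, because the twist is not nugatory. By Corollary \ref{cor:null} and Lemma \ref{lem:free}, it lies in a finitely generated free factor $E$ of $[\pi,\pi]$. We have
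$$H_1(E)\subset H_1([\pi,\pi])\subset\mathcal B\subset\Z[H]^k.$$
Being finitely generated, $H_1(E)$ injects into $\Z[H/p^jH]^k$ for large $j$. This map factors through $H_1(M(j))$. So a basis of $E$ is linearly independent in $H_1(M(j);\Q)$.

We also have $H_2(M(j);\Q)=0$. Indeed, $M$ is homotopy equivalent to a $2$-complex with $H_2(M;\Z/p\Z)=0$, and this property passes to regular covers of $p$-power degree. By the rational form of Stallings' theorem \cite[Section 7]{Stallings}, each lower central quotient of $E$ injects into a torsion-free nilpotent quotient of $\pi_1(M(j))$.

Free groups are residually nilpotent, and finitely generated torsion-free nilpotent groups are residually $p$. So $C$ survives in a finite $p$-group quotient of $\pi_1(M(j))$, which is the desired contradiction.
\end{proof}

\section{Directions for further work}

The most immediate problem is to remove the exception in Theorem \ref{thm:thin}(2). Factors $f$ with $f(1)=\pm1$ do occur when $e(K)=0$. For instance, plumbing in a suitably framed annulus tied in a trefoil makes the Alexander polynomial of the trefoil a factor of $\tau(R)$. When $n=1$ and $e(K)=0$, the final inequality in the proof of Theorem \ref{thm:bound} is an equality, so this count of ranks gives no contradiction. For thin knots, the Maslov grading may supply what is missing.

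It would also be interesting to treat knots with $a_g=0$. Lemmas \ref{lem:tower} and \ref{lem:standard} hold for all knots, but the passage from the branched covers to the surface complement uses the non-singularity of the Seifert matrix.

\end{document}
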